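# Sharp Tails and Shifted Anti-Resonances in a Period-2 Toda Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Toda chain whose masses alternate between $1$ and $\epsilon\ll1$, and traveling waves near a Toda soliton of any fixed amplitude. We prove an asymptotic formula for the smallest oscillatory tail of such a wave, including its prefactor and phase. Localized waves near the soliton occur at mass ratios with $\epsilon^{-1/2}=M+\frac1{12}+o(1)$, where $M$ is a large integer, and at no others. The formally derived anti-resonance condition $\epsilon=1/M^2$ therefore misses a phase that does not vanish in the limit. A key step is to show that the solution of a nonlinear inner equation has no movable singularities in a half-plane.

## 1. Introduction

This paper concerns an infinite Toda chain whose particles are alternately heavy and light. At mass ratio $\epsilon=0$, the chain is integrable and carries solitons indexed by $\kappa>0$. For small $\epsilon>0$, a passing soliton makes the light particles ring. The resulting traveling wave is usually a *nanopteron*: a localized core with exponentially small oscillations that do not decay.

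Lustri and Porter [1] calculated these oscillations by formal exponential asymptotics. They found two wave trains of equal size and concluded that the trains cancel when $\epsilon=1/M^2$. We give a rigorous calculation, and it changes that conclusion. For each fixed $\kappa$, the smallest tail amplitude is asymptotic to $|\Gamma(\epsilon)|$, where

$$
\Gamma(\epsilon)=4\Theta\,(\cosh\kappa)^{1/6}\,\epsilon^{1/12}\exp\Big(-\frac{\pi}{\sqrt\epsilon\,\sinh\kappa}\Big)\Big[\sin\Big(\frac{\pi}{\sqrt\epsilon}-\frac{\pi}{12}\Big)+o(1)\Big].\tag{1.1}
$$

Here $\Theta$ is a positive absolute constant. A localized wave near the soliton exists exactly when $\Gamma=0$.

### 1.1. Diatomic Chains

Jayaprakash, Starosvetsky, and Vakakis [3] observed that granular dimers carry localized waves at isolated mass ratios, called anti-resonances. Vainchtein et al. [2] derived an approximate condition for such ratios in the Toda chain and conjectured that there are infinitely many. The formal method of [1] was later applied to Fermi–Pasta–Ulam–Tsingou (FPUT) and granular chains [4, 5]. Faver and Hupkes [6] followed the corresponding FPUT branches numerically.

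### 1.2. Nanoptera

Using an ansatz of Beale [7], Faver and Wright [8] proved that diatomic FPUT chains have nanoptera in the long-wave limit; see also [10, 11]. Hoffman and Wright [9] treated a quadratic force at near-sonic speeds, for an open set of small mass ratios. Their tails are smaller than every power of $\epsilon$. These theorems do not determine the smallest possible tail or where it vanishes.

Cancellation between two pairs of complex singularities was predicted by Alfimov, Medvedeva, and Pelinovsky [12]. Baldomá, Guardia, and Pelinovsky [13] proved it for a fourth-order ordinary differential equation, which is the closest rigorous work that we know. Our problem differs in two ways: it has advance and delay terms, and its singularities are also turning points of the fast oscillation.

Section 2 describes the method. Section 3 states the main theorem and proves (1.1). Section 4 compares it with earlier predictions and treats localized waves, and Section 5 concludes. Appendix A analyzes the inner equation.

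## 2. Inner Equations and Stokes Constants

Following Segur and Kruskal [14], we continue the wave into the complex plane until its oscillations are no longer exponentially small. There we compare it with the solution of a parameter-free inner equation.

We need variables that separate the two oscillatory modes. Consider
$$\ddot u+b\dot u+\sinh u=f,$$
where a dot denotes $d/d\tau$. For $|u|\le1$, set
$$v=4\tanh(u/4),\qquad q=\dot u+2i\sinh(u/2),\qquad p=v+\tfrac i2q .$$
Differentiation gives $\dot v=-iv+(1-v^2/16)q$ and $\dot q=i\cosh(u/2)\,q-b\dot u+f$. Therefore

$$
\begin{aligned}
\dot p&=-(i+\tfrac b2)p+\tfrac i2f+O\big((|b|+|v|^2)|q|+|b||v|^3\big),\\
\dot q&=\big(i+O(|b|+|v|^2)\big)q+f+O(|b||v|).
\end{aligned}\tag{2.1}
$$

The error terms are analytic in $(b,v,q)$. The first equation has no term in $v^3$ alone, which lets us follow the oscillation over many periods.

Our inner equation is

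$$U''+X\sinh U=-X^{-2}.\tag{2.2}$$

**Proposition 1.** *Exactly one solution of (2.2) is $O(|X|^{-3})$ as $X\to\infty$ along $\arg X=-2\pi/3$. It has the following properties.*

1. *The function $V=\log X-U$ is analytic on the closed half-plane $\operatorname{Im}X\le0$, where $-\pi\le\arg X\le0$.*
2. *The limit $\Theta=\lim_{\varrho\to\infty}\varrho^{1/4}e^{\frac23\varrho^{3/2}}\operatorname{Im}U(\varrho e^{-i\pi/3})$ exists and is positive.*
3. *Let $\tau=\frac23X^{3/2}$ and $\sigma=2i\Theta e^{-i\pi/12}$. Uniformly as $X\to\infty$ in $-\pi/3\le\arg X\le0$,*
$$(U,\dot U)=\sigma X^{-1/4}e^{-i\tau}\big[(1,-i)+o(1)\big]+O(X^{-3}).\tag{2.3}$$

The proof is in Appendix A. Part 1 is needed because the lattice shifts copy each singularity to neighboring cells, where a pole below the real $X$-axis could produce a larger tail than (1.1). It is an analogue of the pole-free sector theorem for Painlevé I [15], although the proof is different.

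## 3. Period-2 Toda Lattice

### 3.1. Formulation and Main Result

The heavy and light displacements satisfy
$$\ddot y_j=e^{z_{j-1}-y_j}-e^{y_j-z_j},\qquad \epsilon\ddot z_j=e^{y_j-z_j}-e^{z_j-y_{j+1}},$$
where dots here denote time derivatives. Fix $\kappa>0$ and let $s=\sinh\kappa$. We use the variables of [9] and seek waves
$$\tfrac12(y_j-y_{j+1})=w(x),\qquad z_j-\tfrac12(y_j+y_{j+1})=u(x),\qquad x=st/\sqrt2-\kappa j .$$
Define
$$\mathcal C=e^w\cosh u,\qquad \mathcal S=e^w\sinh u,\qquad \omega=\frac2s\sqrt{1+1/\epsilon},\qquad h=1/\omega .$$
Let $Df=f(x+\kappa)-f(x-\kappa)$ and $\Delta f=f(x+\kappa)-2f(x)+f(x-\kappa)$. The equations of motion become

$$s^2w''=\Delta\mathcal C+D\mathcal S,\tag{3.1}$$
$$u''+\omega^2\mathcal S=-s^{-2}(D\mathcal C+\Delta\mathcal S).\tag{3.2}$$

At $\epsilon=0$, the soliton is $u=0$ and $w=w_0=\log a$, where
$$a(x)=1+s^2\operatorname{sech}^2x .$$

Let $K$ be convolution with $T(x)=(\kappa-|x|)_+$, so that $(Kf)''=\Delta f$. We use (3.2) and $D^2=\Delta(\Delta+4)$ to integrate (3.1) twice:

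$$s^2w=K(\mathcal C-1)-h^2Du-h^2s^{-2}K\big[(\Delta+4)(\mathcal C-1)+D\mathcal S\big].\tag{3.3}$$

Every solution of (3.2)–(3.3) solves (3.1), and the converse holds for decaying solutions. For nanoptera, (3.3) fixes the mean of the tail. We call a wave *symmetric* if $w$ is even and $u$ is odd, and we write $\tilde w=w-w_0$.

Since $\int T=\kappa^2<s^2$, we can fix $\nu\in(0,1)$ with $\int Te^{\nu|x|}dx<s^2$. Set
$$L=2\log\omega,\qquad \varpi(x)=\min\{1,e^{-\nu(|\operatorname{Re}x|-L)}\},\qquad \|f\|=\sup_{\mathbb R}|f|/\varpi,\qquad \|f\|_\nu=\sup_{\mathbb R}e^{\nu|x|}|f| .$$
Constants implied by $\lesssim$ may depend on $\kappa$ and $\nu$.

**Lemma 2.** *For small $h$ and $0\le A\le h^3$, the system (3.2)–(3.3) has a symmetric periodic solution, continuous in $A$, with frequency $\Omega=\omega+O(h)$ and*
$$w=O(h^2A),\qquad u=A\sin\Omega x+O(h^2A),\qquad u'=A\Omega\cos\Omega x+O(hA).$$

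*Proof.* Put $\vartheta=\Omega x$, $w=AY_1(\vartheta)$, and $u=A(\sin\vartheta+Y_2(\vartheta))$, with $Y_2\perp\sin$. The equations take the form
$$(s^2-K)Y_1=O(h^2),\qquad(\Omega^2\partial_\vartheta^2+\omega^2)(\sin\vartheta+Y_2)=O(1).$$
The first operator is invertible. For $|\Omega-\omega|\le1$, the second has an inverse of norm $O(h^2)$ from $C^0$ to $C^1$ on odd functions orthogonal to $\sin$. The remaining component reads $\omega^2-\Omega^2=O(1)$. Restrict $Y_1,Y_2$ to have sup norms and Lipschitz constants at most $1$. The resulting map on $(Y_1,Y_2,\Omega)$ is then a contraction in the sup norm, with constant $O(h)$. ∎

Define
$$\phi(x)=\int_0^x\sqrt a,\qquad \theta=\omega\lim_{x\to+\infty}(\phi(x)-x),\qquad E(x)=\pi^{-1/2}e^{-(x-L)^2},\qquad \chi(x)=\int_{-\infty}^xE .$$
For $\gamma=\gamma_1+i\gamma_2$ with $|\gamma|\le h^3$, take the periodic wave with $A=|\gamma|$. Translate it so that its leading term is
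$$u\approx\gamma_2\cos\psi-\gamma_1\sin\psi,\qquad \psi=\Omega(x-L)+\omega L+\theta .$$
Multiply this wave by $\chi$, add its mirror image under $(w,u)(x)\mapsto(w,-u)(-x)$, and call the sum $\mathbf P_\gamma$.

A *symmetric nanopteron with tail amplitude $|\gamma|$* is a symmetric solution of (3.2)–(3.3) of the form

$$(w_0+w_*,u_*)+\mathbf P_\gamma,\qquad\|w_*\|+\|u_*\|\le h^{3/2}.\tag{3.4}$$

All tail phases are allowed.

**Theorem 3.** *Fix $\kappa>0$. There are $\epsilon_0,\delta_0>0$ and a continuous function $\Gamma$ on $(0,\epsilon_0)$ that satisfies (1.1) as $\epsilon\to0$ and has the following properties.*

*(a) There is a symmetric nanopteron with tail amplitude $(1+o(1))|\Gamma|$. Every symmetric nanopteron has tail amplitude at least $(1-o(1))|\Gamma|$.*

*(b) The system (3.1)–(3.2) has a solution with $\|w-w_0\|_\nu+\|u\|_\nu\le\delta_0$ if and only if $\Gamma(\epsilon)=0$. This solution is unique up to translation.*

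### 3.2. Waves on the Real Line

**Lemma 4.** *The operator $\mathcal Lf=s^2f-K(af)$ is Fredholm of index zero in $\|\cdot\|_\nu$, and its kernel is spanned by $w_0'$. On even functions, $\mathcal L^{-1}$ is bounded in $\|\cdot\|$ uniformly in $L$.*

*Proof.* The operator $s^2-K$ has a uniformly bounded inverse in both norms, and $K\operatorname{sech}^2$ is compact. Differentiating $s^2w_0=K(a-1)$ gives $\mathcal Lw_0'=0$.

For the kernel, we use the positivity argument of Albert [16]. If $\mathcal Lf=0$, the Fourier transform $g$ of $f\operatorname{sech}^2$ satisfies
$$g=\mathcal K*(\mu g),\qquad \mathcal K(\zeta)=\frac{\zeta}{2\sinh(\pi\zeta/2)},\qquad \mu=\frac{s^2\hat T}{s^2-\hat T}.$$
Here $\mu$ is integrable and positive almost everywhere. The right side defines a compact nonnegative operator on $L^2(\mu\,d\zeta)$.

Since $\mathcal K$ is strictly log-concave, both this operator and its second exterior power have positive kernels. The Perron–Frobenius theorem gives leading eigenvalues $\lambda_1>\lambda_2>\lambda_3$, with eigenfunctions such that $g_1>0$ and $g_2/g_1$ is strictly monotone. Thus $g_2$ is odd and has one sign for $\zeta>0$.

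The function $g$ obtained from $w_0'$ is a multiple of $\zeta\mathcal K(\zeta)(s^2-\hat T)$, so it is not orthogonal to $g_2$. Hence $\lambda_2=1$, and this eigenvalue is simple.

Finally, for even $F$, put $f_1=(s^2-K)^{-1}F$. Then $\mathcal L^{-1}F=f_1+s^2\mathcal L^{-1}K(f_1\operatorname{sech}^2)$, and the last term has $\nu$-norm $\lesssim\|F\|$. ∎

We now add to the right side of (3.2) a force that absorbs the tail:
$$G_\gamma(x)=g_\gamma(x)-g_\gamma(-x),\qquad g_\gamma(x)=\omega E(x)\big[\gamma e^{-i(\omega x+\theta)}+\bar\gamma e^{i(\omega x+\theta)}\big].$$
The *forced system* consists of (3.3) and

$$u''+\omega^2ae^{\tilde w}\sinh u=g_0+G_c+G_\gamma,\tag{3.5}$$

where
$$g_0=\operatorname{sech}^2(x-\kappa)-\operatorname{sech}^2(x+\kappa),\qquad G_c=-s^{-2}[D(\mathcal C-a)+\Delta\mathcal S].$$
Its solutions also satisfy

$$s^2\tilde w''=\Delta(\mathcal C-a)+D\mathcal S-h^2DG_\gamma.\tag{3.6}$$

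For $\operatorname{Re}x\ge L/2$, we have $a^{-1/4}e^{i\omega\phi}=e^{i(\omega x+\theta)}(1+O(h))$. For $\operatorname{Re}x\le L/2$, the Gaussian $E$ is smaller than every power of $h$. Evaluating the Gaussian integrals gives, for $x_1=0$,

$$h\int_{x_1}^{x_1+\infty}a^{-1/4}e^{i\omega\phi}G_\gamma\,dx=\gamma+O(h|\gamma|).\tag{3.7}$$

**Lemma 5.** *For small $h$ and $|\gamma_1|\le h^{7/4}$, there is a unique $\gamma_2$ and a unique symmetric solution of the forced system with $\|\tilde w\|+\|u\|\le h^{3/2}$. They depend continuously on $(\epsilon,\gamma_1)$. Define $\Gamma(\epsilon)=-\gamma_2|_{\gamma_1=0}$. Then*

$$|\gamma_2+\Gamma|\lesssim h^{1/2}L|\gamma_1|,\tag{3.8}$$
$$\|\tilde w\|+\|\tilde w'\|+\|u\|+h\|u'\|+|\gamma|\lesssim h^2+|\gamma_1|,$$
$$hu'(0)=-a(0)^{1/4}\gamma_1+O\big(hL(h^2+|\gamma_1|)\big).$$

*Proof.* Write $u=u_1+u_2$ with $u_1=h^2g_0/a$, and let $a_*=-a^{1/4}(a^{-1/4})''$. Equation (3.5) becomes
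$$u_2''+(\omega^2a+a_*)u_2=G_\gamma+F,\qquad F=G_c-\omega^2a(e^{\tilde w}\sinh u-u)+a_*u_2-u_1''.$$
The homogeneous solutions are exactly $a^{-1/4}e^{\pm i\omega\phi}$. The only decaying solution on $x\ge0$ is therefore

$$u_2(x)=h\,a(x)^{-1/4}\int_x^\infty a(x')^{-1/4}\sin\big(\omega\phi(x')-\omega\phi(x)\big)\,(G_\gamma+F)(x')\,dx'.\tag{3.9}$$

Its odd extension is a solution precisely when $u_2(0)=0$. By (3.7), this condition determines $\gamma_2$, and
$$|\gamma_2|\lesssim h|\gamma_1|+hL\|F\|,\qquad\|u_2\|+h\|u_2'\|\lesssim|\gamma_1|+hL\|F\|.$$

In the ball of radius $h^{3/2}$, we have $\|F\|\lesssim h$, and $F$ has Lipschitz constant $O(h^{-1/2})$. Equation (3.3) reads $\mathcal L\tilde w=O(h^2+\|\tilde w\|^2+\|u\|^2)$, with Lipschitz constant $O(h^{3/2})$. We thus have a contraction with constant $O(h^{1/2}L)$. This proves existence, uniqueness, continuity, and (3.8).

At the fixed point, $\|\tilde w\|\lesssim h^2$, so $\|F\|\lesssim h^2+\|u\|$. The other estimates follow from (3.3), (3.7), and (3.9). ∎

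### 3.3. Continuation to the Singularities

Write $x=\xi+i\eta$, and call $r=\pi/2-\eta$ the *depth*. By symmetry, it suffices to consider $\xi\ge0$ and $0\le\eta<\pi/2$.

The function $a$ has a double pole at $x_0=i\pi/2$ and a simple zero at $x_+=x_0+\kappa$, where $a'(x_+)=c:=2\coth\kappa$. Put
$$d_0=\min\{1,|x-x_0|\},\qquad d_+=\min\{1,|x-x_+|\},\qquad k=\omega\sqrt a,\qquad\rho=\omega d_+^{3/2}.$$
Then $|a|\asymp d_+/d_0^2$ and $|k|\asymp\rho/(d_+d_0)$.

Since $\arg\cosh x\in[0,\pi/2)$, we have $\arg k\in(-\pi/2,0]$. Hence $\operatorname{Im}\phi$ decreases to $\eta$ along each horizontal half-line. In particular, the proof of (3.7) applies whenever $\operatorname{Re}x_1\le L/2$ and the depth is at least $h$.

To calculate $\phi(x_+)$, integrate up the imaginary axis, around a small quarter circle at $x_0$, and along $r=0$. Only the quarter circle contributes a real part. To the right of $x_+$, the integrand is real on $r=0$. Therefore

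$$\phi(x_+)=\tfrac{\pi}{2}s+\tfrac{i\pi}2.\tag{3.10}$$

Define the inner variable, the inner region, and three weights by
$$\ell=(c\omega^2)^{-1/3},\qquad X=(x-x_+)/\ell,\qquad\mathcal I=\{r\le R\ell,\ |\xi-\kappa-r|\le R\ell\},$$
$$m=h^2(r+\ell)^{-11/4},\qquad m_+=h^2d_+^{-11/4},\qquad n=d_+^{3/4}/|a|.$$
Here $R$ is a large constant. Outside $\mathcal I$,
$$\rho\gtrsim R^{3/2},\qquad m_+\lesssim m\lesssim h^{1/6},\qquad mn\lesssim\rho^{-1/6}.$$

With $d\tau=k\,dx$, equation (3.5) has the form of Section 2, where $b=k'/k^2$ and $f=f_0+f_\gamma+f_1$ with
$$f_0=g_0/k^2,\qquad f_\gamma=G_\gamma/k^2,\qquad f_1=G_c/k^2-(e^{\tilde w}-1)\sinh u.$$
Let $P=p-f_0/2$. By symmetry, the function
$$\Pi(\eta)=\frac{aP}{im}\Big|_{x=i\eta}$$
is real. Lemma 5 gives a constant $C_1$ such that $\Pi(0)>1$ at $\gamma_1=-C_1h^2$ and $\Pi(0)<-1$ at $\gamma_1=C_1h^2$. From now on, $|\gamma_1|\le C_1h^2$.

Shifts are bounded operators on the weighted space of uniformly continuous functions. Thus (3.5)–(3.6) form a holomorphic ordinary differential equation in that space for the translates of $(\tilde w,\tilde w',u,u')$. The solution of Lemma 5 therefore continues analytically in $\eta$, and continuously in $\gamma_1$, as long as its weighted norm stays bounded.

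**Lemma 6.** *Choose $B$ large, then $N$ and $R$ large in terms of $B$, and then $h$ small. Let $r_0\ge Nh$. Suppose that the solution extends to all depths $r\ge r_0$, that $|\Pi|\le1$ there, and that*

$$
\begin{gathered}
|u|\le Bmn\varpi\ \text{ outside }\mathcal I,\qquad|u-U(X)|\le1\ \text{ in }\mathcal I,\\
|\tilde w|\le r,\qquad|\gamma|e^{\omega\eta}\le Bm .
\end{gathered}\tag{3.11}
$$

*Then (3.11) holds with each right side halved, and $d\Pi/d\eta=k\,(\Pi+o(1))$.*

For large $B$, (3.11) holds on the real axis by Lemma 5. We prove the lemma in three steps. Implied constants do not depend on $B$, $N$, or $R$.

#### 3.3.1. Estimating $\tilde w$

The hypotheses give

$$|\mathcal S|+|\mathcal C-e^w|+h^2|G_\gamma|\lesssim Bm\varpi.\tag{3.12}$$

In $\mathcal I$, this uses Proposition 1(1), which bounds $|ae^{\pm u}|$ by an $R$-dependent multiple of $\ell\ll m$.

Let $\mathcal M(r)=\sup_\xi|\tilde w|/\varpi$. At most one of the points $x$, $x\pm\kappa$ is near $x_0$, and there $s^{-2}|a|\le r^{-2}+O(1)$. Also $|e^{\tilde w}-1|\le(1+O(r))|\tilde w|$. Integrating (3.6) twice from the real axis gives
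$$\mathcal M(r)\le Ch^2+\int_r^{\pi/2}(r'-r)\Big[\Big(\frac2{r'^2}+\frac C{r'}\Big)\mathcal M(r')+CBm(r')\Big]dr'.$$
The comparison equation has a regular singular point with exponents $-1$ and $2$, so its Green function is $O(r'^2/r)$. Since $\int r^2m\,dr\lesssim h^2$, we obtain $\mathcal M\lesssim Bh^2/r$. This improves the third bound in (3.11) when $N$ is large.

Inserting this estimate in (3.6) gives
$$|\tilde w''|\lesssim B\big[h^2r^{-1}(d_0^{-2}+d_+^{-2})+m\big]\varpi.$$
We integrate twice more, using $\int rm\,dr\lesssim h^{3/2}$, and then apply (3.12) to $G_c$. The result is

$$|\tilde w|\lesssim B\Big(\frac{h^2}{d_0}+\frac{h^2}{d_+}+h^{3/2}\Big)\varpi,\qquad|G_c|\lesssim B\Big(m+\frac{h^2}{d_+^3}+\frac{h^{3/2}}{d_+^2}\Big)\varpi.\tag{3.13}$$

#### 3.3.2. The Inner Region

Suppose that $r_0\le R\ell$, and take any sequence of solutions satisfying the hypotheses with $h\to0$. On compact subsets of $\operatorname{Im}X<-R$, (3.11) gives
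$$|u|\lesssim B|X|^{-1/4}|\operatorname{Im}X|^{-11/4}.$$
By Montel's theorem, subsequences converge. Since $g_0=-(x-x_+)^{-2}+O(1)$, equations (3.5) and (3.13) show that each limit solves (2.2). Each limit is also $O(|X|^{-3})$ on $\arg X=-2\pi/3$, so it equals $U$.

For bounded $X$, the function $V_h=\log X-u$ satisfies
$$\frac{d^2V_h}{dX^2}=\tfrac12(1+o(1))\big(X^2e^{-V_h}-e^{V_h}\big)+e_h,\qquad|e_h|\lesssim\ell^2(1+|G_c|).$$
This equation is regular at $X=0$. By (3.13) and $r\ge h$, the integral of $|e_h|$ over bounded vertical segments in the $X$-plane is $O(B\ell)$.

We apply Gronwall's inequality upward from $\operatorname{Im}X=-2R$, comparing with the solution $V$ of Proposition 1(1). It gives

$$V_h-V\to0\quad\text{in }C^1,\text{ uniformly on }\mathcal I\cap\{r\ge r_0\}.\tag{3.14}$$

This improves the second bound in (3.11).

On the right edge of $\mathcal I$, we have $mn\asymp|X|^{-1/4}(1+|\operatorname{Im}X|)^{-11/4}$. Hence (2.3) and (3.14) give $|P|\lesssim mn$ there.

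#### 3.3.3. The Outer Region

Outside $\mathcal I$, the explicit formulas and (3.13) give
$$|b|\lesssim e^{-\xi}/\rho,\qquad|f_0|+\rho|\dot f_0|\lesssim m_+ne^{-\xi},$$
$$|f_\gamma|\lesssim h|\gamma|e^{\omega\eta}\,n\,e^{-(\xi-L)^2/2},\qquad|f_1|\lesssim B^2(h^{4/3}+h^2/d_0)\,mn\varpi .$$
Also $|v|\lesssim Bmn\varpi\lesssim B\rho^{-1/6}$, which is small.

We integrate the $q$-equation in (2.1) from the real axis in the direction $e^{3\pi i/4}$. These paths avoid $\mathcal I$ because they are parallel to its sides. Since $\arg k\in(-\pi/2,0]$, the homogeneous solution decays along them at a rate of at least $|k|/2$.

The weights have logarithmic derivatives $O(d_0^{-1}+d_+^{-1}+(r+\ell)^{-1})$, which are small compared with $|k|$ for large $R$. Thus $q$ is bounded by the weight of its source and its real-axis data:

$$|q|\lesssim(m_++B^2m/\rho)\,n\varpi.\tag{3.15}$$

The first equation in (2.1) now becomes $\dot P=-(i+\frac b2)P+\frac i2f_\gamma+\mathcal E$, where

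$$|\mathcal E|\lesssim\Big[\frac{m_+e^{-\xi}}{\rho}+B^4\Big(\rho^{-4/3}+\frac{h^2}{d_0}\Big)m\varpi\Big]n.\tag{3.16}$$

Here we used $mn^2m_+\lesssim\rho^{-13/6}$ and $h\le1/\rho$. On any horizontal segment outside $\mathcal I$, it follows that

$$\int\frac{|k||\mathcal E|}{n}\,d\xi\lesssim m\Big[1+B^4\big(R^{-1/2}+N^{-1}+h^{1/3}L\big)\Big]\lesssim m.\tag{3.17}$$

Set $W=a^{1/4}e^{i\omega\phi}P$. Then

$$W'=\tfrac i2h\,a^{-1/4}e^{i\omega\phi}G_\gamma+a^{1/4}e^{i\omega\phi}k\mathcal E.\tag{3.18}$$

At a given depth, let $x_1=i\eta$ if $r>R\ell$. Otherwise let $x_1$ lie on the right edge of $\mathcal I$. In both cases $|P(x_1)|\lesssim mn$. Since $W(+\infty)=0$, equation (3.7) gives

$$\tfrac i2\gamma\,(1+O(h))=-W(x_1)-\int_{x_1}^{x_1+\infty}a^{1/4}e^{i\omega\phi}k\mathcal E\,dx.\tag{3.19}$$

We have $|e^{i\omega\phi}|\le e^{-\omega\eta}$ and $|a|^{1/4}n\asymp d_0^{3/2}$. Thus (3.17) yields $|\gamma|e^{\omega\eta}\lesssim m$.

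For $\xi\le L$, integrate (3.18) to the right, starting from the imaginary axis or from the right edge of $\mathcal I$. Along these paths, $\operatorname{Im}\phi$ decreases and $d_0$ increases. The bound on $\gamma$ and (3.17) therefore give $|P|\lesssim mn$.

For $\xi\ge L$, integrate from $+\infty$ instead. There $\omega\operatorname{Im}\phi$ varies by $o(1)$, and we get $|P|\lesssim mn\varpi$.

Together with (3.15), these bounds give $|u|\lesssim mn\varpi$ with a constant independent of $B$. This improves the first and last bounds in (3.11).

Finally, on the imaginary axis, $k>0$, $|f_\gamma|+|\mathcal E|\lesssim B^4hmn$, and $|\partial_\eta\log(a/m)|\lesssim hk$. Since $\partial_\eta P=ik\dot P$, we obtain $d\Pi/d\eta=k(\Pi+O(B^4h))$. This proves Lemma 6. ∎

### 3.4. Exponential Asymptotics

We choose $\gamma_1$ by a Ważewski shooting argument. By Lemma 6 and continuity, each solution continues and satisfies (3.11) until either $r=Nh$ or $|\Pi|\ge1$. Crossings of $|\Pi|=1$ are outward and transverse.

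Suppose that every $\gamma_1\in[-C_1h^2,C_1h^2]$ reached $|\Pi|\ge1$ at a depth greater than $Nh$. Then the sign of $\Pi$ at the first such depth would be locally constant in $\gamma_1$. It differs at the two endpoints, which is impossible. Hence some $\gamma_1$ reaches $r=Nh$ with all the estimates above.

We evaluate (3.19) for this solution at $r=Nh$. The point $x_1$ corresponds to $X=R+o(1)$, so
$$a(x_1)^{1/4}\sim(ch)^{1/6}R^{1/4},\qquad\omega\big(\phi(x_1)-\phi(x_+)\big)\to\tfrac23R^{3/2}.$$
By (2.3) and (3.14),
$$W(x_1)=(ch)^{1/6}e^{i\omega\phi(x_+)}\big(\sigma+o_R(1)+o(1)\big),$$
where $o_R(1)\to0$ as $R\to\infty$.

To the right of $\mathcal I$, we have $d_0\asymp1$. By (3.16), the integral in (3.19) is therefore
$$O\big(e^Ne^{-\omega\pi/2}h^{1/6}(B^4R^{-1/2}+o(1))\big).$$
Using (3.10) and $2i\sigma=-4\Theta e^{-i\pi/12}$, we obtain

$$\gamma=-4\Theta(ch)^{1/6}e^{-\omega\pi/2}\Big[e^{i(\pi s\omega/2-\pi/12)}+o_R(1)+o(1)\Big].\tag{3.20}$$

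By (3.8), $\Gamma=-\operatorname{Im}\gamma+o(|\gamma|)$. The function $\Gamma$ does not depend on $R$, so we may let $R\to\infty$ after $h\to0$, keeping $B$ and $N$ fixed. Since
$$s\omega/2=\epsilon^{-1/2}+O(\sqrt\epsilon),\qquad ch\sim\sqrt\epsilon\cosh\kappa,$$
this proves (1.1).

### 3.5. The Smallest Tail

We now prove Theorem 3(a). Substitute (3.4) into (3.2)–(3.3). The pair $(w_0+w_*,u_*)$ must solve the forced system with force $G_\gamma$, apart from remainders $\mathcal R_1$ in (3.3) and $\mathcal R_2$ in (3.5). To see this, let $u_{\rm per}$ be the periodic tail and consider the terms that it creates.

- The only large commutator with $\chi$ is $2Eu_{\rm per}'$. By Lemma 2, it equals $-g_\gamma+O(|\gamma|\varpi)$.
- The other commutators, including those with the nonlinearity, are $O(|\gamma|\varpi)$.
- Products of the tail with the localized part are $O(|\gamma|\varpi)$ in (3.3). In (3.5), they are $O(h^{-1/2}|\gamma|\varpi)$, because $\omega^2e^{-2|x|}\chi(|x|)\lesssim\varpi$ and $\|w_*\|+\|u_*\|\le h^{3/2}$.

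Thus $\|\mathcal R_1\|\lesssim|\gamma|$ and $\|\mathcal R_2\|\lesssim h^{-1/2}|\gamma|$. Their Lipschitz constants in $(w_*,u_*)$ are $O(\omega^2|\gamma|)=O(h)$.

For fixed $\gamma$, repeat the contraction of Lemma 5 with these remainders and with the force $G_{\gamma_1+i\gamma_2^*}$, where $\gamma_2^*$ is unknown. This gives a unique solution and a continuous function $\gamma_2^*(\gamma)$ with
$$|\gamma_2^*(\gamma)+\Gamma|\lesssim h^{1/2}L|\gamma|.$$

A nanopteron exists exactly when $\gamma_2^*(\gamma)=\gamma_2$. Every nanopteron therefore has $|\gamma|\ge(1-o(1))|\Gamma|$.

Conversely, take $\gamma_1=0$ and apply the intermediate value theorem on $|\gamma_2|\le2|\Gamma|$. This gives a nanopteron with $\gamma_2=-(1+o(1))\Gamma$. ∎

## 4. Comparison with Previous Results

Formula (1.1) confirms the exponential rate and the factor $\epsilon^{1/12}(\cosh\kappa)^{1/6}$ found formally in [1]. It does not confirm the interference factor $1-e^{-2\pi i/\sqrt\epsilon}$, which leads to $\epsilon=1/M^2$.

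That factor comes from assigning equal and opposite prefactors to the two singularities. By (2.3), the singularity at $x_+$ contributes an additional phase $e^{-i\pi/12}$, which comes from the power $X^{-1/4}$. Its mirror image contributes the conjugate phase. The two wave trains therefore have an extra phase difference of $\pi/6$.

### 4.1. Nanopteron-Free Solutions

*Proof of Theorem 3(b).* If $\Gamma=0$, Lemma 5 with $\gamma_1=0$ gives an unforced solution. Its distance from the soliton in $\|\cdot\|_\nu$ is $O(h^2e^{\nu L})=o(1)$.

Conversely, take any solution within $\delta_0$ of the soliton, without assuming symmetry. After a translation of size $O(\delta_0)$, we have $\int\tilde ww_0'=0$. For small $\delta_0$, Lemma 4 and (3.3) give
$$\|\tilde w\|_\nu\lesssim h^2+\|u\|_\nu^2.$$
Equation (3.2) and interpolation give $\|u'\|_\nu\lesssim\omega$, and then (3.3) gives $\|w'\|_\nu\lesssim1$.

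The energy $H=\frac12h^2u'^2+e^w(\cosh u-1)$ vanishes at $\pm\infty$ and satisfies
$$|H'|\lesssim e^{-\nu|x|}(H+h\sqrt H).$$
Gronwall's inequality gives $\|u\|_\nu\lesssim h$. Hence $\|\tilde w\|_\nu\lesssim h^2$ and $\|F\|_\nu\lesssim h$. Formula (3.9) and its analogue on $x\le0$ then give $\|u\|_\nu\lesssim h^2$.

The mirror image of this solution satisfies the same bounds and the same orthogonality condition. Subtract the equations for the two solutions and apply Lemma 4 and (3.9) again. The norm of their difference is at most $O(h)$ times itself, so the solution is symmetric.

It is therefore the solution of Lemma 5 with $\gamma_1=0$. Since it is unforced, $\Gamma=0$. ∎

The continuity of $\Gamma$ and (1.1) now give the anti-resonance law.

**Corollary 7.** *Fix $\kappa>0$.*

1. *For every large integer $M$, there is a mass ratio $\epsilon_M$ at which the chain has an exponentially localized wave near the soliton, and*
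$$\epsilon_M^{-1/2}=M+\frac1{12}+o(1),\qquad\text{that is,}\qquad\epsilon_M=\frac1{M^2}-\frac1{6M^3}+o(M^{-3}).$$
2. *As $\epsilon\to0$, every mass ratio with a localized wave in the neighborhood of Theorem 3(b) obeys this law for some integer $M$.*
3. *For large $M$, there is no such wave at $\epsilon=1/M^2$. The smallest tail there is $\sin(\pi/12)+o(1)$ times the envelope in (1.1), or about a quarter of it.*

The values that [1] tabulates from [2] for $M=6,7,8$ correspond to $\epsilon^{-1/2}\approx6.03$, $7.04$, and $8.05$. Their upward drift from the integers is consistent with the corollary. They come from an approximate criterion and play no part in the proof.

## 5. Conclusions and Discussion

For every fixed soliton amplitude and all sufficiently small mass ratios, we have determined the smallest tail of a symmetric nanopteron to leading order. We have also located all mass ratios with a localized wave near the soliton, to within a vanishing fraction of their spacing. The anti-resonances lie one twelfth of a spacing from the formal prediction.

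We have not found a closed form for $\Theta$ or a rate for the $o(1)$ in (1.1). Nor have we shown that $\Gamma$ has only one zero for each $M$. Our estimates are not uniform as $\kappa\to0$ or $\kappa\to\infty$, and they do not address waves far from the soliton.

## Appendix A. Determining $\Theta$

We prove Proposition 1. We use the Liouville–Green theorem [17, Ch. 6] in the following form. If $e(\varrho)=O(\varrho^{-6})$, then $y''+\varrho(1+e)y=0$ has a basis of solutions asymptotic to $\varrho^{-1/4}e^{\pm\frac23i\varrho^{3/2}}$. Likewise, $y''=\varrho(1+e)y$ has a basis asymptotic to $\varrho^{-1/4}e^{\pm\frac23\varrho^{3/2}}$.

### A.1. The Real Solution

Equation (2.2) is unchanged by $Z=e^{2\pi i/3}X$. In the variable $\zeta=\frac23Z^{3/2}$, it reads
$$U_{\zeta\zeta}+U_\zeta/(3\zeta)+\sinh U=-4/(9\zeta^2).$$
In a sector $|\arg(\zeta-\zeta_0)|\le\pi-2\alpha$, invert $\partial_\zeta^2+1$ by integrating the two exponentials along rays in the directions $e^{\pm i\alpha}$. For large $\zeta_0$, this gives a contraction in the norm $\sup|\zeta|^2(|U|+|U_\zeta|)$.

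We obtain a solution $U_0(Z)=O(Z^{-3})$ in every closed subsector of $|\arg Z|<2\pi/3$. By the Liouville–Green theorem, two solutions that are $O(Z^{-3})$ on the positive axis coincide. Thus $U_0$ is unique, and it is real on that axis. We set $U(X)=U_0(Z)$.

The function $V_0=\log Z-U_0$ satisfies

$$V_0''=\tfrac12(Z^2e^{-V_0}-e^{V_0}).\tag{A.1}$$

The energy $V_0'^2+e^{V_0}+Z^2e^{-V_0}$ increases for $Z>0$. Hence $V_0$ continues analytically along the real axis to $Z=0$.

We claim that $V_0'\ge0$ on $[0,\infty)$. Put
$$l_0=e^{V_0/2},\qquad Y=V_0'+i(l_0-Z/l_0),\qquad Y_*=2/(l_0^2+Z).$$
Then $Y'=i(Y-Y_*)/(l_0Y_*)$, and both $Y$ and $Y_*$ vanish at infinity. It follows that
$$|Y-Y_*|(Z)\le\int_Z^\infty|Y_*'|.$$
As long as $l_0^2V_0'+1>0$ on $[Z,\infty)$, the function $Y_*$ decreases there. The right side then equals $Y_*(Z)$, so $V_0'=\operatorname{Re}Y\ge0$. The claim follows by continuation from infinity.

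### A.2. Continuation to the Stokes Curve

Let $\Sigma_\lambda=\{|\arg(Z-\lambda)|\le\pi/3\}$ for $\lambda>0$. For large $\lambda$, the function $V_0$ is analytic on $\Sigma_\lambda$ and $|\operatorname{Im}V_0|<\pi/3$ there. For any $\lambda>0$, this also holds at large $|Z|$, since $\operatorname{Im}V_0=\arg Z+O(|Z|^{-3})$. Let $\lambda_*$ be the infimum of the values for which it holds on all of $\Sigma_\lambda$.

Inside $\Sigma_{\lambda_*}$, both $e^{\pm3V_0/2}$ have positive real part. Such functions grow at most like the reciprocal distance to the boundary along a normal. Hence $V_0''=O(\mathrm{dist}^{-2/3})$ by (A.1). This is integrable, so $V_0$ and $V_0'$ have finite limits, and $V_0$ continues across the boundary.

Suppose that $\lambda_*>0$. Along the upper edge $Z=\lambda_*+\varrho e^{i\pi/3}$, the function $\iota=\operatorname{Im}V_0$ satisfies
$$2\iota_{\varrho\varrho}=|Z|^2e^{-\operatorname{Re}V_0}\sin\big(\tfrac{2\pi}3+2\arg Z-\iota\big)-e^{\operatorname{Re}V_0}\sin\big(\tfrac{2\pi}3+\iota\big).$$
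Since $0\le\arg Z<\pi/3$, the right side is positive when $\iota=\pi/3$ and negative when $\iota=-\pi/3$. Neither extreme value can therefore be attained. The lower edge follows by conjugation. We can then decrease $\lambda_*$, a contradiction.

Thus $V_0$ is analytic on $|\arg Z|\le\pi/3$, and

$$|\operatorname{Im}V_0|\le\pi/3.\tag{A.2}$$

On the Stokes curve $Z=\varrho e^{i\pi/3}$, let $I(\varrho)=\operatorname{Im}U_0=\pi/3-\operatorname{Im}V_0$. This function is nonnegative, decays at infinity, and satisfies
$$I(0)=\pi/3,\qquad I''=\varrho\cosh(\operatorname{Re}U_0)\sin I=\varrho\,(1+O(\varrho^{-6}))I.$$
It is not identically zero, so the Liouville–Green theorem gives $I\sim\Theta\varrho^{-1/4}e^{-\frac23\varrho^{3/2}}$ with $\Theta>0$. This proves part 2.

### A.3. The Oscillatory Term

In $-\pi/3\le\arg X\le0$, let $U^*(X)=U_0(X)$. This is another solution of (2.2), and it is $O(\tau^{-2})$. The function $U^*+u$ solves (2.2) when $u$ solves the equation of Section 2 with $b=1/(3\tau)$ and
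$$f=\sinh u+\sinh U^*-\sinh(U^*+u)=O(|\tau|^{-2}|u|).$$

We solve (2.1) in the region $-\pi/2\le\arg\tau\le0$, $|\tau|\ge\tau_0$. Integrate $q$ vertically from $\tau-i\infty$. Integrate $X^{1/4}e^{i\tau}p$ horizontally from $\tau+\infty$, with limiting value $\sigma$. Use the norm
$$\sup|\tau|^{1/6}e^{-\operatorname{Im}\tau}\big(|p|+|\tau|^{5/6}|q|\big).$$
On bounded sets, the horizontal integrand is $O(|\tau|^{-7/6})$, and the vertical integral contributes $O(\tau_0^{-1/6})$ to the norm. The map is therefore a contraction for large $\tau_0$, and $U^*+u$ satisfies (2.3).

On $X=\varrho e^{-i\pi/3}$, we have $U^*=\bar U$. Both $U-U^*=2iI$ and $u$ are asymptotic there to $2i\Theta\varrho^{-1/4}e^{-\frac23\varrho^{3/2}}$. Their difference solves a linear equation of the form above and is smaller than its recessive solution. Hence it vanishes, which proves part 3.

### A.4. The Full Half-Plane

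The function $V=\log X-U=V_0-2\pi i/3$ satisfies (A.1) in $X$. Put $l=e^{V/2}$ and $\beta=l^2-2il'$. Then

$$2l'=i(\beta-l^2),\qquad2il\beta'=X^2-\beta^2.\tag{A.3}$$

By (A.2), $V$ is analytic on $-\pi\le\arg X\le-\pi/3$, and $\operatorname{Im}l<0$ there. It remains to treat the regions
$$\mathcal D_\delta=\{\operatorname{Im}X\le-\delta,\ \arg X\ge-2\pi/3\}.$$
We show that, for every $\delta>0$, the function $V$ is analytic on $\mathcal D_\delta$ and

$$\operatorname{Re}l>0,\qquad\operatorname{Im}\beta<0.\tag{A.4}$$

The argument is in the spirit of Jack's boundary-point lemma [18].

On the slanted edge, $l=e^{-i\pi/3}l_0$ and $\beta=e^{-2\pi i/3}l_0^2+e^{-i\pi/6}l_0V_0'$. Thus (A.4) holds there, because $V_0'\ge0$. At infinity in $\mathcal D_\delta$, Sections A.1 and A.3 give $l\sim\sqrt X$ and $\beta=X+o(1)$. So (A.4) holds at large $|X|$, and on all of $\mathcal D_\delta$ for large $\delta$. Let $\delta_*\ge0$ be the infimum of the admissible $\delta$.

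*The upper edge has no singularity.* Let $\Psi$ be a nonzero solution of $\Psi'=\frac i2l\Psi$. Then $4\Psi''=-\beta\Psi$. The function $J=|\Psi|^2\operatorname{Re}l$ satisfies
$$\partial_{\operatorname{Re}X}J=-\tfrac12|\Psi|^2\operatorname{Im}\beta>0,\qquad-\partial_{\operatorname{Im}X}|\Psi|^2=J.$$
Starting from the slanted edge, we obtain $J\ge J_0>0$ in a horizontal layer below the upper edge of $\mathcal D_{\delta_*}$.

Approach a point of the upper edge vertically, at distance $d\downarrow0$. Then $|\Psi|$ decreases, so it is bounded, and $\operatorname{Re}l$ is bounded below by a positive constant. Also $|\Psi|^2\ge J_0d$.

Since $\operatorname{Im}\beta<0$, we have $\beta=O(1/d)$, and hence $\Psi'=O(\log(1/d))$. So $\Psi$ has a limit. This limit is nonzero, because $\Psi=O(d\log(1/d))$ would contradict $|\Psi|^2\ge J_0d$.

It follows that $l=O(\log(1/d))$ and $1/l=O(1)$. Thus $V''$ is integrable, and $V$ continues across the edge with $\operatorname{Re}l>0$.

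*The infimum is zero.* Suppose that $\delta_*>0$ and that $\operatorname{Im}\beta=0$ at a point $X=\xi-i\delta_*$ of the upper edge. Hopf's lemma shows that $\beta'$ is real and positive there. The second equation in (A.3) gives
$$2\beta'l=-2\xi\delta_*+i(\beta^2+\delta_*^2-\xi^2).$$
Since $\operatorname{Re}l>0$, we must have $\xi<0$, and so $|\xi|\le\delta_*/\sqrt3$. The same identity then gives $\operatorname{Im}l>0$. But this point lies in $-\pi\le\arg X\le-\pi/3$, where $\operatorname{Im}l<0$.

Therefore (A.4) is strict on $\mathcal D_{\delta_*}$, and we can decrease $\delta_*$, a contradiction. Hence $\delta_*=0$, and the preceding step continues $V$ across the positive real axis. This proves part 1. ∎

## References

1. C. J. Lustri and M. A. Porter, *Nanoptera in a period-2 Toda chain*, SIAM J. Appl. Dyn. Syst. 17 (2018), 1182–1212. Comparisons refer to the arXiv text, arXiv:1607.07065.
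2. A. Vainchtein, Y. Starosvetsky, J. D. Wright, and R. Perline, *Solitary waves in diatomic chains*, Phys. Rev. E 93 (2016), 042210.
3. K. R. Jayaprakash, Y. Starosvetsky, and A. F. Vakakis, *New family of solitary waves in granular dimer chains with no precompression*, Phys. Rev. E 83 (2011), 036606.
4. C. J. Lustri, *Nanoptera and Stokes curves in the 2-periodic Fermi–Pasta–Ulam–Tsingou equation*, arXiv:1905.07092.
5. G. Deng, C. J. Lustri, and M. A. Porter, *Nanoptera in weakly nonlinear woodpile chains and diatomic granular chains*, SIAM J. Appl. Dyn. Syst. 20 (2021), 2412–2449.
6. T. E. Faver and H. J. Hupkes, *Micropterons, nanopterons and solitary wave solutions to the diatomic Fermi–Pasta–Ulam–Tsingou problem*, Partial Differ. Equ. Appl. Math. 4 (2021), 100128.
7. J. T. Beale, *Exact solitary water waves with capillary ripples at infinity*, Comm. Pure Appl. Math. 44 (1991).
8. T. E. Faver and J. D. Wright, *Exact diatomic Fermi–Pasta–Ulam–Tsingou solitary waves with optical band ripples at infinity*, SIAM J. Math. Anal. 50 (2018).
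9. A. Hoffman and J. D. Wright, *Nanopteron solutions of diatomic Fermi–Pasta–Ulam–Tsingou lattices with small mass-ratio*, Physica D 358 (2017).
10. T. E. Faver and H. J. Hupkes, *Mass and spring dimer Fermi–Pasta–Ulam–Tsingou nanopterons with exponentially small, nonvanishing ripples*, Stud. Appl. Math. 150 (2023).
11. S. Deng and S.-M. Sun, *Existence of generalized solitary waves for a diatomic Fermi–Pasta–Ulam–Tsingou lattice*, J. Differential Equations 423 (2025).
12. G. L. Alfimov, E. V. Medvedeva, and D. E. Pelinovsky, *Wave systems with an infinite number of localized traveling waves*, Phys. Rev. Lett. 112 (2014), 054103.
13. I. Baldomá, M. Guardia, and D. E. Pelinovsky, *On a countable sequence of homoclinic orbits arising near a saddle-center point*, arXiv:2412.01563.
14. H. Segur and M. D. Kruskal, *Nonexistence of small-amplitude breather solutions in $\phi^4$ theory*, Phys. Rev. Lett. 58 (1987).
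15. O. Costin, M. Huang, and S. Tanveer, *Proof of the Dubrovin conjecture and analysis of the tritronquée solutions of $P_I$*, arXiv:1209.1009.
16. J. P. Albert, *Positivity properties and stability of solitary-wave solutions of model equations for long waves*, Comm. Partial Differential Equations 17 (1992).
17. F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.
18. I. S. Jack, *Functions starlike and convex of order $\alpha$*, J. London Math. Soc. (2) 3 (1971).
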